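\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}
\titleformat*{\subsection}{\bfseries}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}

\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pk}{\Pi_{(\le k)}}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\large \bf Continuity of equilibria under conflation of goods:\\[1mm] an elementary proof}

\vspace*{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace*{0.4cm}

{\small
\noindent {\bf Abstract.} We give a short, self-contained proof of the theorem of Urbinati and LiCalzi that competitive equilibria depend upper-hemicontinuously on how goods are classified into commodities. The proof discards the commodities that vanish and recovers the limit equilibrium from Walras' law. It uses a non-satiation condition that is missing from the original statement, and without which that statement is false. The same argument works with no bound on the number of commodities.

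}

\bigskip

\section{Introduction}

A small revision of a grading standard can change the list of things for sale. Suppose that wheat is sorted into two grades by protein content, and that a third grade is carved out for a narrow band at the top. The new grade covers almost none of the harvest. Yet it has a price of its own, and this price enters the wealth of every trader. Can it upset the allocation of the other two grades?

Urbinati and LiCalzi (2025), henceforth UL, provide a model where this question can be asked. A \emph{classification} partitions a continuum of goods into finitely many commodities, and so defines an exchange economy. Their main theorem (Theorem~2) states that the equilibrium correspondence is compact-valued and upper-hemicontinuous on the compact space of classifications with at most $k$ intervals. From it they derive the continuity of payoffs and the existence of a competitive configuration that no other one Pareto-dominates.

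The difficulty is that commodities may disappear in the limit. The proof in UL, which is the only one we know, keeps them as null sets in an auxiliary space of partitions. It applies there the continuity theorem of Hildenbrand and Mertens (1972), under a hypothesis weaker than the published one, and carries the conclusion back through a correspondence between the two spaces.

This paper takes a direct route. We describe a commodity by the \emph{value} of its whole stock and by the \emph{shares} of it that the agents receive. These numbers lie in $[0,1]$, so we can take limits for the surviving commodities and ignore the others. In the limit each agent still optimizes, and hence spends her whole budget. Adding up the budgets shows that no value was lost with the vanishing commodities. The only tools are the extraction of subsequences and the continuity of a measure along monotone sequences of sets.

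One qualification is necessary. UL assume only that preferences are weakly monotone, and under this assumption their theorem is false: Example~\ref{ex} has two agents and two commodities. We add the condition that nobody is satiated by the entire social endowment. It holds for all nonzero linear or CES utilities, and some such condition is already tacit in UL, who invoke the first Welfare Theorem. We also prove what remains true without it.

The ingredients are classical. Passing optimality to the limit through a cheaper bundle is the usual argument for the continuity of demand; see Debreu (1959). Measuring each good in units of its total supply is customary for Fisher markets, whose continuity properties in the linear case are studied by Megiddo and Vazirani (2007). Einy et al.~(2005) study the upper semicontinuity of equilibria when information fields vary in the topology of Boylan (1971), which is also the topology used here. Our contribution is the short treatment of vanishing commodities, together with the counterexample and an extension to arbitrary finite partitions.

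\section{The model}\label{sec:model}

The model is that of UL, except for condition (N) below. We write bundles and prices as functions, so that all economies live in one space.

\paragraph{Goods and agents.}

The goods form the interval $\I=[0,1]$ and are distributed according to a Borel probability measure $\omega$, possibly with atoms. A bundle is an element of $L^1_+(\omega)$, and the constant function $\one$ is the social endowment. Agent $i=1,\dots,n$ owns a fraction $\kappa_i>0$ of it, with $\sum_i\kappa_i=1$. Her utility $U_i\colon L^1_+(\omega)\to\mathbb{R}$ is concave, norm-continuous, and monotone in the sense that $f\ge g$ implies $U_i(f)\ge U_i(g)$. Our non-satiation condition is
\begin{equation}\label{N}
U_i(2\cdot\one)>U_i(\one)\quad\text{for every } i. \tag{N}
\end{equation}

\paragraph{Classifications.}

A classification $\pi$ is a finite partition of $\I$ into intervals of positive measure, called commodities. Those with at most $k$ commodities form the set $\Pk$. Writing $\sigma(\pi)$ for the finite algebra generated by $\pi$, the pseudo-metric $d_\omega(\pi,\rho)$ is the least $\delta$ such that every set $E$ in either of $\sigma(\pi)$ and $\sigma(\rho)$ has a set $E'$ in the other with $\omega(E\triangle E')\le\delta$.

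\paragraph{Competitive equilibria.}

Under $\pi$, both the tradable bundles and the price systems are the nonnegative functions that are constant on each commodity. The bundle $f$ costs $p\cdot f=\int pf\,d\omega$ at the prices $p$.\footnote{\ The vectors $(x_C)$ and $(p_C)$ of UL correspond to $f=\sum_C (x_C/\omega(C))\one_C$ and $p=\sum_C p_C\one_C$, so that $p\cdot f=\sum_C p_Cx_C$.} A competitive equilibrium is a pair $\langle p,(f^i)\rangle$ such that $\sum_i f^i\le\one$ and each $f^i$ maximizes $U_i$ among the tradable bundles that cost at most $\kappa_i\,(p\cdot\one)$.

We normalize nonzero prices by $p\cdot\one=1$, so that agent $i$ has wealth $\kappa_i$. Zero prices cannot occur in equilibrium under (N). Let $\W(\pi)$ be the set of normalized equilibria under $\pi$. UL leave the topology on equilibria implicit; we use the $L^1(\omega)$ norm for the prices and for each bundle. The correspondence $\W$ is upper-hemicontinuous at $\pi$ if every open set containing $\W(\pi)$ also contains $\W(\rho)$ for all $\rho$ near $\pi$. Our conclusions for $\W$ imply the same conclusions for allocations alone, by projection.

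\section{Vanishing commodities do not matter}\label{sec:main}

This section states the continuity theorem and the two facts on which it rests. All proofs are in the appendix.

We say that a sequence $(\pi_m)$ \emph{tracks} $\pi=\{C_1,\dots,C_r\}$ if, for large $m$, the classification $\pi_m$ has distinct commodities $C^m_1,\dots,C^m_r$ with
$$\omega(C^m_j\triangle C_j)\to0\quad\text{for } j=1,\dots,r.$$
The other commodities of $\pi_m$ are \emph{vanishing}: their union $R_m$ has measure $1-\sum_j\omega(C^m_j)$, which tends to zero. The first fact concerns classifications only.

\begin{prop}\label{prop:track}
Every sequence in $\Pk$ has a subsequence that tracks some $\pi$ in $\Pk$ and converges to it in $d_\omega$. In particular, $\Pk$ is compact.
\end{prop}

The second fact carries the economic content.

\begin{prop}\label{prop:limit}
Assume {\rm (N)}. If $(\pi_m)$ tracks $\pi$ and $e_m\in\W(\pi_m)$ for all $m$, then a subsequence of $(e_m)$ converges to an element of $\W(\pi)$.
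\end{prop}

The unit price of a vanishing commodity is not controlled in the proof, and need not be. It suffices that the value of its stock tends to zero, and this follows from Walras' law for the surviving commodities. Together, the two propositions give the theorem of UL.

\begin{thm}\label{thm:main}
Assume {\rm (N)}. Then $\W$ is compact-valued and upper-hemicontinuous on the compact space $(\Pk,d_\omega)$, and its graph is compact.
\end{thm}

Corollary~3 and Theorem~5 of UL follow at once. Write $\Psi_i(\pi)$ for the set of equilibrium utilities of agent $i$ under $\pi$. A \emph{competitive configuration} is a classification together with one of its equilibrium allocations.

\begin{cor}\label{cor}
Assume {\rm (N)}. Then each $\Psi_i$ is compact-valued and upper-hemicontinuous on $\Pk$. Among the competitive configurations based on $\Pk$, there is one that no other Pareto-dominates.
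\end{cor}

\section{The scope of continuity}

Theorem~\ref{thm:main} restricts both preferences and classifications. We show that the first restriction is needed, while the second matters only for the compactness of the domain and of the graph.

\subsection{Satiation may break continuity}

A satiated agent is willing to spend money on a commodity that hardly exists. By doing so, she hands purchasing power over to the others.

\begin{example}\label{ex}
Let $\omega$ be the Lebesgue measure and $k\ge2$. Two agents have claims $\kappa_1=\kappa_2=\frac12$ and utilities
$$U_1(f)=\int f\,d\omega,\qquad U_2(f)=\min\left\{\int f\,d\omega,\ \frac14\right\}.$$
Both utilities are concave, monotone and norm-continuous, as UL require. Under $\pi_0=\{\I\}$ the price must be positive and agent $1$ consumes her endowment. Hence $\Psi_1(\pi_0)=\{\frac12\}$.

For $0<\varepsilon<\frac13$, let $\pi_\varepsilon$ consist of $A=[0,\varepsilon)$ and $B=[\varepsilon,1]$, so that $d_\omega(\pi_\varepsilon,\pi_0)=\varepsilon$. Consider
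$$p=\frac{1}{3\varepsilon}\one_A+\frac{2}{3(1-\varepsilon)}\one_B,\qquad f^1=\frac34\one_B,\qquad f^2=\one_A+\frac14\one_B.$$
The stocks of $A$ and $B$ are worth $\frac13$ and $\frac23$. Each bundle costs exactly $\frac12$, and both markets clear. Agent $1$ optimizes because she buys only the cheaper commodity, and agent $2$ optimizes because he is satiated. Thus $\Psi_1(\pi_\varepsilon)$ contains $\frac34(1-\varepsilon)$, which tends to $\frac34$. Neither $\Psi_1$ nor $\W$ is upper-hemicontinuous at $\pi_0$.
\end{example}

The failure is visible in the utilities, so it is not an artifact of our topology. It also shows that a commodity cannot be deleted merely because it becomes null: here $A$ keeps a third of the value of the endowment as it disappears.

In fact, for the Lebesgue measure and $k\ge2$, \emph{every} utility $U$ that violates (N) gives a counterexample for $\W$. By concavity and monotonicity, $U(t\one)=U(\one)$ for all $t\ge1$, so no tradable bundle is better than $\one$. In the society with this single agent, $\langle\one_A/\varepsilon,\one\rangle$ is then an equilibrium under $\pi_\varepsilon$. Its price system stays at distance at least $1$ from the only price systems, $0$ and $\one$, available under $\pi_0$.

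Much of the theorem survives without (N). Call $\langle p,(f^i)\rangle$ an \emph{equilibrium with slack} if $\sum_if^i\le\one$, $p\cdot\one\le1$, and each $f^i$ maximizes $U_i$ among the tradable bundles that cost at most $\kappa_i$. This is a version of the dividend equilibria of Aumann and Dr\`eze (1986), with dividends proportional to claims; see also Mas-Colell (1992). The elements of $\W(\pi)$ are exactly the equilibria with slack that have $p\cdot\one\in\{0,1\}$. Let $\mathcal S(\pi)$ be the set of allocations that arise in equilibria with slack.

\begin{prop}\label{prop:slack}
Without assuming {\rm (N)}: $(a)$ $\mathcal S$ is compact-valued and upper-hemicontinuous on $\Pk$; $(b)$ $\W$ is compact-valued on $\Pk$, and upper-hemicontinuous at every classification with exactly $k$ commodities.
\end{prop}

\subsection{The number of commodities need not be bounded}

UL remark that a nearby classification changes payoffs little, however many commodities it adds. Theorem~\ref{thm:main} gives a neighborhood for each $k$. The next result gives one neighborhood for all $k$, and dispenses with intervals.

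\begin{thm}\label{thm:general}
Let $(\I,\mathcal F,\omega)$ be any probability space, and assume {\rm (N)}. Then $\W$ is compact-valued and upper-hemicontinuous, with respect to $d_\omega$, on the set of all finite partitions of $\I$ into sets of positive measure.
\end{thm}

Proposition~\ref{prop:limit} applies as it stands. The only new step is to check that convergence in $d_\omega$ implies tracking.

\section{Conclusions}

Equilibria vary upper-hemicontinuously with the classification for two reasons: (i) shares and values are bounded, so they have limits; and (ii) agents who are not satiated spend all their wealth on the commodities that survive. The first reason holds under the assumptions of UL. The second requires non-satiation; when it fails, the value of a vanishing commodity may persist as a dividend.

\appendix
\section*{Appendix: proofs}

\setcounter{thm}{0}

\begin{prop}
Every sequence in $\Pk$ has a subsequence that tracks some $\pi$ in $\Pk$ and converges to it in $d_\omega$. In particular, $\Pk$ is compact.
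\end{prop}
\begin{proof}
List the intervals of $\pi_m$ from left to right, append empty sets to make $k$ of them, and let $F^m_j$ be the union of the first $j$. Initial segments of $[0,1]$ are totally ordered by inclusion. So, along a subsequence, each $F^m_j$ is monotone in $m$ and has as its limit an initial segment $F_j$, with $\omega(F^m_j\triangle F_j)\to0$. The intervals $F_j\setminus F_{j-1}$ partition $\I$. Absorbing the null ones into adjacent intervals gives a classification $\pi=\{C_1,\dots,C_r\}$ in $\Pk$ that the subsequence tracks. Matching each union of $C_j$'s with the corresponding union of $C^m_j$'s gives
$$d_\omega(\pi_m,\pi)\le\omega(R_m)+\sum_j\omega(C^m_j\triangle C_j)\to0.\qedhere$$
\end{proof}

\begin{prop}
Assume {\rm (N)}. If $(\pi_m)$ tracks $\pi$ and $e_m\in\W(\pi_m)$ for all $m$, then a subsequence of $(e_m)$ converges to an element of $\W(\pi)$.
\end{prop}
\begin{proof}
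Write $e_m=\langle p_m,(f^i_m)\rangle$. For $y$ in $\mathbb{R}^r_+$, let $[y]=\sum_jy_j\one_{C_j}$ and $[y]_m=\sum_jy_j\one_{C^m_j}$. By tracking, $y^m\to y$ implies $[y^m]_m\to[y]$ in $L^1$.

\smallskip
\emph{Step 1: take limits.} Let $q^m_j=p_m\cdot\one_{C^m_j}$, and let $s^{im}_j$ be the constant that $f^i_m$ equals on $C^m_j$. These numbers lie in $[0,1]$, so along a subsequence $q^m\to q$ and $s^{im}\to s^i$ in $\mathbb{R}^r_+$. Define
$$f^i=[s^i],\qquad p=\sum_j\frac{q_j}{\omega(C_j)}\one_{C_j}.$$
Then $[y]_m$ costs $q^m\cdot y$ at $p_m$, and $[y]$ costs $q\cdot y$ at $p$. Since $0\le f^i_m\le\one$ and $\omega(R_m)\to0$, we have $f^i_m\to f^i$ in $L^1$. Dropping the nonnegative terms due to the vanishing commodities and passing to the limit gives
$$\sum_is^i_j\le1,\qquad\sum_jq_j\le1,\qquad q\cdot s^i\le\kappa_i.$$

\emph{Step 2: agents still optimize.} Suppose $q\cdot y\le\kappa_i$ and $0<t<1$. Since $\kappa_i>0$, we have $q^m\cdot(ty)<\kappa_i$ for large $m$, and hence $U_i([ty]_m)\le U_i(f^i_m)$. Letting $m\to\infty$ and then $t\to1$ gives $U_i([y])\le U_i(f^i)$.

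\smallskip
\emph{Step 3: no value is lost.} By (N), $U_i(2\cdot\one)>U_i(\one)\ge U_i(f^i)$. By concavity, $(1-\lambda)f^i+2\lambda\one$ is strictly better than $f^i$ for $0<\lambda<1$. If $q\cdot s^i<\kappa_i$, this bundle costs less than $\kappa_i$ for small $\lambda$, against Step~2. Therefore $q\cdot s^i=\kappa_i$ for all $i$, and
$$1=\sum_i\kappa_i=\sum_jq_j\sum_is^i_j\le\sum_jq_j\le1.$$
Thus $p\cdot\one=1$, and $\langle p,(f^i)\rangle$ is in $\W(\pi)$. Finally, $p_m\to p$ in $L^1$: on $C^m_j$ it equals $q^m_j/\omega(C^m_j)\to q_j/\omega(C_j)$, and its integral over $R_m$ is $1-\sum_jq^m_j\to0$.
\end{proof}

\begin{thm}
Assume {\rm (N)}. Then $\W$ is compact-valued and upper-hemicontinuous on the compact space $(\Pk,d_\omega)$, and its graph is compact.
\end{thm}
\begin{proof}
By Propositions~\ref{prop:track} and~\ref{prop:limit}, every sequence $(\pi_m,e_m)$ in the graph has a subsequence converging to some $(\pi',e)$ in the graph. So the graph is compact. If $\pi_m\to\pi$, then $d_\omega(\pi,\pi')=0$. The finite algebras $\sigma(\pi)$ and $\sigma(\pi')$ then agree up to null sets, so they define the same bundles and prices in $L^1$, and $e\in\W(\pi)$.

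Taking $\pi_m=\pi$ shows that $\W(\pi)$ is compact. If upper-hemicontinuity failed at $\pi$, we could choose $\pi_m\to\pi$ with every $e_m$ outside a fixed open set containing $\W(\pi)$. Then $e$ would lie outside it too, a contradiction.
\end{proof}

\begin{cor}
Assume {\rm (N)}. Then each $\Psi_i$ is compact-valued and upper-hemicontinuous on $\Pk$. Among the competitive configurations based on $\Pk$, there is one that no other Pareto-dominates.
\end{cor}
\begin{proof}
The correspondence $\Psi_i$ is the image of $\W$ under a continuous function. The graph of $\W$ is compact, and it is not empty because no trade is an equilibrium under $\{\I\}$. A maximizer of $\sum_iU_i(f^i)$ over the graph is not Pareto-dominated within it.
\end{proof}

\begin{prop}
Without assuming {\rm (N)}: $(a)$ $\mathcal S$ is compact-valued and upper-hemicontinuous on $\Pk$; $(b)$ $\W$ is compact-valued on $\Pk$, and upper-hemicontinuous at every classification with exactly $k$ commodities.
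\end{prop}
\begin{proof}
Steps~1 and~2 above do not use (N). They apply to any sequence of equilibria with slack, and show that the limit $\langle p,(f^i)\rangle$ is an equilibrium with slack. The proof of Theorem~\ref{thm:main} then gives $(a)$.

For $(b)$, let $e_m\in\W(\pi_m)$ and suppose that no commodity vanishes. Then Step~1 also gives $p_m\to p$. Hence $p\cdot\one=\lim p_m\cdot\one\in\{0,1\}$, and the limit is in $\W(\pi)$. No commodity vanishes if the sequence $(\pi_m)$ is constant. Nor does any vanish if it converges in $\Pk$ to a classification with $k$ commodities, because the classification tracked in Proposition~\ref{prop:track} agrees with this one up to null sets. We conclude as in Theorem~\ref{thm:main}.
\end{proof}

\begin{thm}
Let $(\I,\mathcal F,\omega)$ be any probability space, and assume {\rm (N)}. Then $\W$ is compact-valued and upper-hemicontinuous, with respect to $d_\omega$, on the set of all finite partitions of $\I$ into sets of positive measure.
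\end{thm}
\begin{proof}
Let $\delta=d_\omega(\pi,\rho)$ and $C\in\pi$. Any $E$ in $\sigma(\rho)$ is within $\delta$ of a set in $\sigma(\pi)$, which either contains $C$ or misses it. Hence
\begin{equation}\label{split}
\omega(C\cap E)>\delta\quad\text{implies}\quad\omega(C\setminus E)\le\delta,
\end{equation}
and the same holds with $\pi$ and $\rho$ exchanged.

Suppose $\omega(C)>3\delta$. Add the commodities of $\rho$ one at a time until their union $E$ first satisfies $\omega(C\cap E)>\delta$, and let $D$ be the last one added. Those before $D$ cover at most $\delta$ of $C$, and by (\ref{split}) so do those after $D$. Thus $\omega(C\setminus D)\le2\delta$ and $\omega(C\cap D)>\delta$. The exchanged form of (\ref{split}) gives $\omega(D\setminus C)\le\delta$, so that $\omega(C\triangle D)\le3\delta$.

For small $\delta$, this matches distinct commodities of $\pi$ with distinct commodities of $\rho$. Therefore every sequence converging to $\pi$ tracks $\pi$. The proof of Proposition~\ref{prop:limit} uses neither intervals nor a bound on the number of commodities, so the second paragraph in the proof of Theorem~\ref{thm:main} applies.
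\end{proof}

\section*{References}

{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{1pt}}
\item Aumann, R.J., and J.H. Dr\`eze (1986), ``Values of markets with satiation or fixed prices'', \emph{Econometrica} 54, 1271--1318.
\item Boylan, E.S. (1971), ``Equiconvergence of martingales'', \emph{Annals of Mathematical Statistics} 42, 552--559.
\item Debreu, G. (1959), \emph{Theory of Value}, Wiley.
\item Einy, E., O. Haimanko, D. Moreno, and B. Shitovitz (2005), ``On the continuity of equilibrium and core correspondences in economies with differential information'', \emph{Economic Theory} 26, 793--812.
\item Hildenbrand, W., and J.-F. Mertens (1972), ``Upper hemi-continuity of the equilibrium-set correspondence for pure exchange economies'', \emph{Econometrica} 40, 99--108.
\item Mas-Colell, A. (1992), ``Equilibrium theory with possibly satiated preferences'', in M.~Majumdar (ed.), \emph{Equilibrium and Dynamics: Essays in Honour of David Gale}, Macmillan.
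\item Megiddo, N., and V.V. Vazirani (2007), ``Continuity properties of equilibrium prices and allocations in linear Fisher markets'', IBM Research Report RJ10411.
\item Urbinati, N., and M. LiCalzi (2025), ``Market allocations under conflation of goods'', \emph{International Economic Review}. Results are numbered as in arXiv:2412.18875, version of April 2025.
\end{list}
}

\end{document}
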